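\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\Q}{\overline Q}
\newcommand{\A}{\mathcal A}
\newcommand{\RR}{\mathcal R}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Pattern selection in narrow inextensible ribbons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
As the width $\e$ of an inextensible ribbon tends to zero, its bending energy $\Gamma$-converges to the corrected Sadowsky energy. Where twist exceeds bending, this limit is reached only through oscillations, which it does not describe. We determine them. For isotropic, possibly naturally twisted ribbons with clamped or loaded ends, we prove that the excess energy divided by $\e^{2/3}$ $\Gamma$-converges to an explicit functional, without any nondegeneracy assumption on the limit minimizers. In the relaxed region, minimizers break into a locally periodic row of facets with rulings at $\pm45^\circ$, and we compute the period, which is of order $\e^{1/3}$. If the limit shape has only finitely many inflections, the excess energy is of order $\e$, and each inflection contributes a universal multiple of the square of the twist.
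\end{abstract}

\section{Introduction}

A twisted strip of paper does not become a helicoid. It breaks into a row of facets, bent alternately one way and the other and separated by nearly flat triangles whose tips lie on the edges. Such patterns have been observed and computed in \cite{CK,KSH,PD}, and a single triangle of the same kind appears on the M\"obius band \cite{SH}.

The natural model is Kirchhoff's: deformations are isometries and the energy is quadratic in the second fundamental form. For a strip of vanishing width $\e$, Sadowsky \cite{Sa} proposed the energy density $(\mu^2+\tau^2)^2/\mu^2$, where $\mu$ and $\tau$ are the bending and the twist of the centerline. Wunderlich \cite{Wu} found the corresponding expression for finite width. Freddi, Hornung, Mora, and Paroni \cite{FHMP1} proved that the $\Gamma$-limit has instead the convex density
\begin{equation}\label{Qbar}
\Q(\mu,\tau)=\begin{cases}(\mu^2+\tau^2)^2/\mu^2&\text{if }|\mu|>|\tau|,\\ 4\tau^2&\text{if }|\mu|\le|\tau|,\end{cases}
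\end{equation}
and in \cite{FHMP2} they extended this result to anisotropic and naturally twisted ribbons. Boundary conditions were included in \cite{FHMP3} and, for anisotropic ribbons, in \cite{Sv}.

The value $4\tau^2$ is reached by mixing the two states $\mu=\pm\tau$; see \cite{PT}, and \cite{AN} for the role of extensibility. The $\Gamma$-limit assigns the same energy to all fine mixtures. It therefore predicts neither the number of facets nor the error made in replacing the ribbon by its limit. Audoly and van der Heijden \cite{AH} described a single triangle by matched asymptotic expansions. Kohn and O'Brien \cite{KO} proved a scaling law for the wrinkles of a stretchable twisted ribbon, which is a different regime. As far as we know, no rate of convergence and no selection of a pattern had been proved for inextensible ribbons.

In this paper we obtain both. Let $E_\e$ be the energy of the ribbon and $E_0$ its limit. A minimizer of $E_0$ has directors $d_1,d_2,d_3$ and carries a force $F$ and a moment $m$. Set
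\begin{equation}\label{K}
K=F\cdot d_1+\tau\,m\cdot d_1-\tfrac18(m\cdot d_3)^2 .
\end{equation}
We prove that $K\ge0$ almost everywhere on $\{|\mu|<|\tau|\}$ and that
\begin{equation}\label{law}
\inf E_\e=\min E_0+\e^{2/3}\min\int_{\{|\mu|<|\tau|\}}\Big(\frac{9\sigma^2}{32}K\tau^2(\tau^2-\mu^2)^2\Big)^{1/3}ds+o(\e^{2/3}).
\end{equation}
The last minimum is taken over the minimizers of $E_0$, and $\sigma\approx2.4$ is an explicit universal constant. Where the integrand is positive, the minimizers of $E_\e$ are asymptotically periodic, with local period
$$
\Big(\frac{96\,\sigma\,\tau^4\,\e}{K(\tau^2-\mu^2)^2}\Big)^{1/3}.
$$
For a straight ribbon twisted under a tension $T$ the period is $(96\sigma\e/(T+8\tau^2))^{1/3}$. Thus facets form even without tension, and the exponent $2/3$ in \eqref{law} is optimal. If the limit shape has only finitely many inflections, we identify the correction of order $\e$: each inflection costs $\sigma\tau^2\e$.

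We treat rectangular isotropic ribbons, with natural twist and natural longitudinal bending. Anisotropy, transverse natural curvature, and curved reference configurations are not covered. M\"obius boundary conditions are covered, but we do not decide which of the two regimes occurs for them.

The exponents $2/3$ and $1/3$ come from the competition discovered by M\"uller \cite{Mu} in a scalar model of twinning, and we describe the pattern in the spirit of Alberti and M\"uller \cite{AM}. The cost of a single transition is computed by the method of Modica and Mortola \cite{MM}. Unlike the scalar model, $E_\e$ contains no term that penalizes coarse oscillations. Such a term emerges from the geometry of rotations and from the unknown reactions. To find it we use the bending angle as a variable, as Goh \cite{Go} did in optimal control, where $K\ge0$ is known as Kelley's condition \cite{Ke}. A second difficulty is that the minimizers of $E_0$ may be degenerate, so that almost minimizers of $E_\e$ need not be $\e^{1/3}$-close to any of them. For this reason our lower bound does not expand the energy about the limit. We remove the facets from the given ribbon, one short interval at a time, and measure the energy that is released.

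In Section~\ref{s2} we introduce the energy, and in Section~\ref{s3} we study the stresses in the limit problem. Section~\ref{s4} contains the main results and an example. Sections~\ref{s5} and~\ref{s6} provide estimates for the transitions and for variations of framed curves. The theorems are proved in Sections~\ref{s7} and~\ref{s8}.

\section{The energy of a ribbon of finite width}\label{s2}

Let $I=(0,\ell)$, $S_\e=I\times(-\e/2,\e/2)$, and $\bar r\in SO(3)$. A map $u\in W^{2,2}(S_\e;\R^3)$ is \emph{admissible} if $(\nabla u)^T\nabla u=\mathrm{Id}$,
$$
u(0,x_2)=x_2e_2,\qquad \nabla u(0,x_2)=(e_1|e_2),\qquad\nabla u(\ell,x_2)=(\bar re_1|\bar re_2),
$$
and $u$ satisfies the condition of one of the following two problems, fixed from now on.
\begin{enumerate}
\item[(C)] The end is clamped: $u(\ell,0)=\bar y$, where $|\bar y|<\ell$. In this case we set $F^\circ=0$.
\item[(L)] The position $u(\ell,0)$ is free and a dead load $F^\circ\in\R^3$ acts there. In this case we assume $\bar r\ne\mathrm{Id}$.
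\end{enumerate}
The M\"obius band corresponds to (C) with $\bar y=0$ and $\bar r=(e_1|-e_2|-e_3)$. Let $A_u$ be the second fundamental form of $u$ and let $f\in\R^2$. The energy is
$$
E_\e(u)=\frac1\e\int_{S_\e}\big(|A_u-A^\circ|^2-|A^\circ|^2\big)\,dx-F^\circ\cdot u(\ell,0),\qquad A^\circ=\begin{pmatrix}f_1/2&f_2/4\\ f_2/4&0\end{pmatrix}.
$$

A \emph{strain} $w=(\mu,\tau)\in L^2(I;\R^2)$ determines a frame $r=(d_1|d_2|d_3)$ and a centerline $y$ through
$$
d_1'=\mu d_3,\quad d_2'=\tau d_3,\quad d_3'=-\mu d_1-\tau d_2,\quad y'=d_1,\quad r(0)=\mathrm{Id},\quad y(0)=0 .
$$
Let $\A$ be the set of strains with $r(\ell)=\bar r$ and, in case (C), $y(\ell)=\bar y$. We assume that $\A\neq\emptyset$. Finally, let
$$
g(k)=\frac1k\log\frac{2+k}{2-k},\qquad g(0)=1,\quad g(\pm2)=+\infty,
$$
with the convention $0\cdot\infty=0$. Note that $g\geq1$. The next lemma says that Wunderlich's formula holds for all admissible maps.

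\begin{lemma}\label{wund}
For every admissible $u$ there are $\mu\in L^2(I)$ and a Lipschitz function $\eta$, with $\eta(0)=\eta(\ell)=0$ and $|\e\eta'|\le2$, such that $w=(\mu,\tau):=(\mu,\mu\eta)\in\A$ and
\begin{gather}
u(s-t\eta(s),t)=y(s)+t\big(d_2(s)-\eta(s)d_1(s)\big),\label{ruled}\\
E_\e(u)=\int_I(W_\e-f\cdot w)\,ds-F^\circ\cdot y(\ell),\qquad W_\e:=\mu^2(1+\eta^2)^2g(\e\eta').\label{W}
\end{gather}
Conversely, every such pair with $\|\e\eta'\|_\infty<2$ defines an admissible map by \eqref{ruled}.
\end{lemma}

\begin{proof}
Extend $u$ affinely to $(-1,\ell+1)\times(-\e/2,\e/2)$. We use the following structure theorem \cite{Pa,Ho}. A $W^{2,2}$ isometry of a bounded convex domain is $C^1$, and the complement of the open set where $\nabla u$ is locally constant is a union of disjoint segments, with endpoints on the boundary, along which $\nabla u$ is constant.

These segments lie in $\{0\le x_1\le\ell\}$, so they join the two long sides. Write them as $\{(s-t\eta(s),t)\}$, set $\eta(0)=\eta(\ell)=0$, and interpolate $\eta$ affinely on the remaining intervals. Disjointness gives $|\e\eta'|\le2$. The map $(s,t)\mapsto(s-t\eta(s),t)$ is locally bi-Lipschitz for $|t|<\e/2$, and in these coordinates $\nabla u=(d_1|d_2)$ depends only on $s$. Since $\nabla s=(1,\eta)/(1-t\eta')$, the symmetry of $\nabla^2u$ gives $d_2'=\eta d_1'$. Hence $d_1'\cdot d_2=0$ and
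$$
A_u=\frac{\mu}{1-t\eta'}\,(1,\eta)\otimes(1,\eta),\qquad dx=(1-t\eta')\,ds\,dt .
$$
Integration in $t$ gives \eqref{W}. The converse follows by differentiating \eqref{ruled}.
\end{proof}

We denote by $w_\e=(\mu_\e,\tau_\e)$ and $\eta_\e$ the functions associated with an admissible map $u_\e$.

\section{The limit energy and its stresses}\label{s3}

The density $\Q$ is convex, its gradient is Lipschitz, and $|w|^2\le\Q(w)\le\mu^2(1+\eta^2)^2$ if $w=(\mu,\mu\eta)$. The limit energy is
$$
E_0(w)=\int_I\big(\Q(w)-f\cdot w\big)\,ds-F^\circ\cdot y(\ell),\qquad w\in\A .
$$
Thus $E_\e(u_\e)\ge E_0(w_\e)$. Weak $L^2$ convergence of strains implies uniform convergence of frames, so $E_0$ is weakly lower semicontinuous and attains its minimum.

The map $w\mapsto(r(\ell),y(\ell))$ is smooth on $L^1$, with derivatives bounded on bounded sets. We say that a change of strain produces the \emph{end displacement} $(\xi,z)$ if it rotates $r(\ell)$ by the rotation vector $\xi$ and translates $y(\ell)$ by $z$. For a variation $\varphi=(\varphi_\mu,\varphi_\tau)$ the linearized end displacement is
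$$
\xi_\varphi=\Xi(\ell),\qquad z_\varphi=\int_I\Xi\times d_1,\qquad\text{where }\ \Xi(s)=\int_0^s(\varphi_\tau d_1-\varphi_\mu d_2).
$$

A \emph{stress} along $w$ is a pair $(m,F)$ with $F\in\R^3$ constant and $m'=F\times d_1$. In case (L) we require $F=F^\circ$. The components $m_i=m\cdot d_i$ and $F_i=F\cdot d_i$ satisfy
\begin{equation}\label{bal}
m_1'=\mu m_3,\qquad m_2'=F_3+\tau m_3,\qquad m_3'=-F_2-\mu m_1-\tau m_2,\qquad F_3'=-\mu F_1-\tau F_2,
\end{equation}
and an integration by parts gives
\begin{equation}\label{work}
m(\ell)\cdot\xi_\varphi+F\cdot z_\varphi=\int_I(m_1\varphi_\tau-m_2\varphi_\mu)\,ds .
\end{equation}
For $w\in\A$ let $\Sigma=\{\mu\ne0\}$ in case (C) and $\Sigma=\{w\ne0\}$ in case (L). Our assumptions on $\bar y$ and $\bar r$ imply $|\Sigma|>0$.

\begin{lemma}\label{control}
Two stresses along $w$ coincide if they have the same components $m_1,m_2$ on a subset of $\Sigma$ of positive measure. Consequently, the linearization of the end conditions is surjective on variations supported in any interval that meets $\Sigma$ in positive measure.
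\end{lemma}

\begin{proof}
Apply \eqref{bal} to the difference of the two stresses, recalling that derivatives vanish almost everywhere on level sets. In case (C) we find successively $m_3=0$, $F_3=0$, $F_2=0$, and $F_1=0$ almost everywhere on the given set. In case (L) we have $F=0$ and $\mu m_3=\tau m_3=0$. In both cases the difference vanishes. The second assertion follows from \eqref{work} by duality.
\end{proof}

For $P=(p,q)\in\R^2$ and $\varrho=|P|$ we set, whenever the denominators do not vanish,
$$
\mu_\pm=\pm\frac{(\varrho\pm p)^2}{8\varrho},\qquad\eta_\pm=\frac q{p\pm\varrho},\qquad w_\pm=\frac{\varrho\pm p}{8\varrho}\,(p\pm\varrho,\,q),\qquad H_\pm=\frac{(\varrho\pm p)^2}{16}.
$$
We put $w_\pm=0$ and $\mu_\pm=0$ at $P=0$, and $H=\max\{H_+,H_-\}$. Note that $w_\pm=(\mu_\pm,\mu_\pm\eta_\pm)$. Since $(p+q\eta)/(1+\eta^2)$ has the extreme values $(p\pm\varrho)/2$, the function
\begin{equation}\label{wells}
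(\mu,\eta)\mapsto\mu^2(1+\eta^2)^2-\mu(p+q\eta)
\end{equation}
has nondegenerate local minima at the two \emph{wells} $(\mu_\pm,\eta_\pm)$, with values $-H_\pm$, and its global minimum is $-H$. If $p=0$, then $\mu_\pm=\pm|q|/8$ and $\eta_\pm=\pm\sgn q$. The relation $\nabla\Q(w)=P$ means that
\begin{equation}\label{inverse}
w=w_\pm\ \text{ if }\pm p>0,\qquad\qquad\tau=q/8\ \text{ and }\ |\mu|\le|\tau|\ \text{ if }p=0,
\end{equation}
and it implies $P\cdot w-\Q(w)=H$.

\begin{proposition}\label{structure}
Let $w$ minimize $E_0$. There is a unique stress along $w$ such that
\begin{equation}\label{EL}
\nabla\Q(w)=P=(p,q):=(f_1-m_2,\ f_2+m_1).
\end{equation}
The functions $q$, $\tau$, $p'$, and the function $K$ in \eqref{K} are Lipschitz. Up to a null set, $\{|\mu|<|\tau|,\ K>0\}$ coincides with an open set $\RR$ on which $\mu$ is locally Lipschitz and
\begin{equation}\label{arc}
|\mu|<|\tau|,\qquad K>0,\qquad p=0,\qquad F_3+\tau m_3=0,\qquad K\mu+2\tau F_2+\tau^2m_2=0 .
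\end{equation}
\end{proposition}

\begin{proof}
The first assertion follows from the multiplier rule, \eqref{work}, and Lemma~\ref{control}. By \eqref{inverse} the strain is bounded, so $P$ is Lipschitz. Then $\tau=q/8+q|p|/(8\varrho)$ and $p'=-F_3-\tau m_3$ are Lipschitz as well. Locally on $\{\varrho>0\}$ we have $\tau'=\mu m_3/8+O(|p|+|p'|)$, and \eqref{bal} gives
$$
p''=K\mu+2\tau F_2+\tau^2m_2+O(|p|+|p'|).
$$
Where $K>0$, set $\hat\mu=-(2\tau F_2+\tau^2m_2)/K$. Almost every point $s_0$ of $\{|\mu|<|\tau|,\ K>0\}$ is a density point of $\{p=0\}$ with $p'(s_0)=0$ and $\mu(s_0)=\hat\mu(s_0)$. Near $s_0$ we have $\mu=\pm|\tau|+O(|p|)$ on $\{\pm p>0\}$, so $p''$ has the sign of $p$ there. Thus $|p|$ is strictly convex where it is positive. Since $p$ has zeros arbitrarily close to $s_0$ on both sides, it vanishes near $s_0$. Then $\mu=\hat\mu$ near $s_0$, and \eqref{arc} holds there.
\end{proof}

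\section{Compactness and second-order $\Gamma$-limit}\label{s4}

For $x\in[0,1]$ let
$$
N(x)=\inf_{0<k\le2}\frac1k\Big(1-\frac x{g(k)}\Big).
$$
With $k=2\tanh t$ we have $g(k)=t\coth t$, and the quotient becomes $(\coth t-x/t)/2$. Hence $N$ is continuous, and for $0<x<1$
$$
N(x)=\frac12\Big(\coth t-\frac t{\sinh^2t}\Big),\qquad\text{where }\ \frac t{\sinh t}=\sqrt x .
$$
The universal constant is
$$
\sigma=4\int_{-1}^1N\Big(\frac{4\eta^2}{(1+\eta^2)^2}\Big)\,d\eta .
$$
For a minimizer $w$ of $E_0$ we define on $\RR$
\begin{equation}\label{psi}
\psi=\Big(\frac{9\sigma^2}{32}K\tau^2(\tau^2-\mu^2)^2\Big)^{1/3},\qquad\lambda=\Big(\frac{96\,\sigma\tau^4}{K(\tau^2-\mu^2)^2}\Big)^{1/3},
\end{equation}
and we set $\Psi(w)=\int_\RR\psi\,ds$. For all other $w\in\A$ we set $\Psi(w)=+\infty$.

\begin{theorem}\label{main}
The functionals $\mathcal F_\e=\e^{-2/3}(E_\e-\min E_0)$ $\Gamma$-converge to $\Psi$ in the following sense:
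\begin{enumerate}[\rm(i)]
\item if $u_\e$ are admissible and $w_\e\weak w$ in $L^2$, then $\liminf\mathcal F_\e(u_\e)\ge\Psi(w)$;
\item for every minimizer $w$ of $E_0$ there are admissible $u_\e$ with $w_\e\weak w$ and $\limsup\mathcal F_\e(u_\e)\le\Psi(w)$.
\end{enumerate}
Moreover, for every minimizer of $E_0$ we have $K\ge0$ almost everywhere on $\{|\mu|<|\tau|\}$.
\end{theorem}

Since $W_\e\ge|w_\e|^2$, bounded energy implies weak compactness of the strains. Therefore Theorem~\ref{main} yields the expansion \eqref{law}. It also shows that, if $E_\e(u_\e)=\inf E_\e+o(\e^{2/3})$, then along a subsequence $w_\e$ converges weakly to a minimizer $w$ of $\Psi$ and $\mathcal F_\e(u_\e)\to\Psi(w)$. The next result describes such sequences.

For $s\in\RR$ let $\chi_s:\R\to\R$ be the $\lambda(s)$-periodic function that takes the values $\pm|\tau(s)|$ on alternating intervals of lengths
\begin{equation}\label{tpm}
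t^\pm=\lambda\,\frac{|\tau|\pm\mu}{2|\tau|}.
\end{equation}
Its mean value is $\mu(s)$.

\begin{theorem}\label{pattern}
Let $w_\e\weak w$ and $\mathcal F_\e(u_\e)\to\Psi(w)<\infty$. Then, for every $L>0$, the functions $\tau_\e-\tau$, $\ \eta_\e-\mu_\e/\tau$, and
$$
s\mapsto\inf_{t_0\in\R}\int_{-L}^L\big|\mu_\e(s+\e^{1/3}t)-\chi_s(t+t_0)\big|\,dt
$$
converge to zero in measure on $\RR$.
\end{theorem}

Thus the rulings alternate between the two directions at $45^\circ$ to the centerline. We call the transitions between these directions \emph{walls}. In the optimal wall $|\e\eta'|=2$ at $\eta=0$, so the rulings focus on one edge, as found in \cite{AH}.

If $p$ has finitely many zeros, then $\Psi(w)=0$ and the walls are seen individually. For $P\ne0$ let
$$
x_P(\eta)=\frac{(p+q\eta)^2}{4H(1+\eta^2)^2}\in[0,1],
$$
and for $\pm p>0$ let $\varsigma(P)=H\,\big|\int_0^{\eta_\pm}N(x_P(\eta))\,d\eta\big|$.

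\begin{theorem}\label{first}
Let $w$ be a minimizer of $E_0$ such that $p$ has finitely many zeros and $p(0)p(\ell)\ne0$. Let $S$ be the set of points where $p$ changes sign. Then the $\Gamma$-limit of $\e^{-1}(E_\e-\min E_0)$ at $w$, in the sense of Theorem~\ref{main}, is
$$
\sigma\sum_{s\in S}\tau(s)^2+\varsigma(P(0))+\varsigma(P(\ell)).
$$
\end{theorem}

\begin{example}
Consider (L) with $f=0$ and $F^\circ=Te_1$, $T\ge0$, and let $\bar r$ be the rotation by $\alpha\in(0,\pi)$ about $e_1$. Since $\Q(w)\ge4|d_2'|^2$ and $d_2$ must travel a distance $\alpha$ on the unit sphere, the unique minimizer of $E_0$ is $\mu=0$, $\tau=\alpha/\ell$. Its stress is $m=8\tau e_1$, $F=Te_1$. Hence $K=T+8\tau^2$ and
$$
\inf E_\e=\ell\Big[4\tau^2-T+\tau^2\Big(\frac{9\sigma^2}{32}(T+8\tau^2)\Big)^{1/3}\e^{2/3}\Big]+o(\e^{2/3}),\qquad\lambda^3=\frac{96\,\sigma}{T+8\tau^2}.
$$
For a naturally twisted ribbon, take $f=(0,f_2)$ and $T>0$, and let $\bar r\neq\mathrm{Id}$ be the rotation by $f_2\ell/8$ about $e_1$. Pointwise minimization gives $\mu=0$, $\tau=f_2/8$, $m=0$, and $K=T$. The period is then $(96\sigma\e/T)^{1/3}$, independently of the natural twist.
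\end{example}

\section{Walls and sawtooth patterns}\label{s5}

From now on $h=\e^{1/3}$. Given $P\neq0$, minimization in $\mu$ and the definition of $N$ yield
\begin{equation}\label{MM}
W_\e-P\cdot w+H\ \ge\ H\Big(1-\frac{x_P(\eta)}{g(\e\eta')}\Big)\ \ge\ H\,N(x_P(\eta))\,\e|\eta'| .
\end{equation}
The first inequality is an equality for
\begin{equation}\label{muopt}
\mu=\frac{p+q\eta}{2(1+\eta^2)^2g(\e\eta')} .
\end{equation}
The second one is almost sharp: given $\eta_0<\eta_1$ and $\delta>0$, there is an increasing Lipschitz function $\Theta$, from a compact interval onto $[\eta_0,\eta_1]$, such that
\begin{equation}\label{profile}
\|\Theta'\|_\infty<2,\qquad\int\Big(1-\frac{x_P(\Theta)}{g(\Theta')}\Big)\,dt\le\int_{\eta_0}^{\eta_1}N(x_P(\eta))\,d\eta+\delta .
\end{equation}
Indeed, choose a step function $k(\eta)\in(0,2)$ that almost attains the infimum defining $N(x_P(\eta))$, and solve $\Theta'=k(\Theta)$. For $P=(0,8\bar\tau)$ we have $H=4\bar\tau^2$ and $x_P=4\eta^2/(1+\eta^2)^2$, so a wall costs $\sigma\bar\tau^2\e$.

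Fix constants $|\mu_*|<|\tau_*|$ and $K_*>0$, and define $\psi_*,\lambda_*,t_*^\pm$ by \eqref{psi} and \eqref{tpm}. Let $\delta$ be small, and let $\bar\tau$ be a function with $|\bar\tau-\tau_*|\le C\delta$. Set
\begin{equation}\label{G}
G=W_\e-8\bar\tau\tau+4\bar\tau^2\ \ge\ \mu^2(1-\eta^2)^2+4(\tau-\bar\tau)^2 .
\end{equation}
We also have $G\ge\mu^2-4\bar\tau^2$. These two inequalities give the alternative
\begin{equation}\label{alt}
\begin{aligned}
G\le\delta^2&\ \Longrightarrow\ |\eta-\iota\sgn\tau_*|+\big|\mu-\iota|\tau_*|\big|\le C_1\delta\quad\text{for some }\iota\in\{\pm1\},\\
G>\delta^2&\ \Longrightarrow\ 1+|\mu|+|\tau|\le C_\delta G .
\end{aligned}
\end{equation}

\begin{lemma}\label{count}
On a fixed compact interval $J'$ let $\mu,\eta,\bar\tau,\bar\mu,\hat v$ be functions depending on $\e$, with $\tau=\mu\eta$, such that
$$
|\e\eta'|\le2,\qquad|\bar\tau-\tau_*|+|\bar\mu-\mu_*|\le C\delta,\qquad\hat v'=\mu-\bar\mu,\qquad\int_{J'}G\to0 .
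$$
Then $J'$ can be divided into consecutive intervals $J_i$, with lengths $ht_i$ and alternating signs $\iota_i$, such that for small $\e$
\begin{gather}
\int_{J'}\Big(G+\frac{K_*}2\hat v^2\Big)\ge(1-C\delta)\,h^2\Big[\psi_*|J'|+c\,h\sum_i(t_i-t_*^{\iota_i})^2(1+t_i)\Big]-C\e,\label{c1}\\
\sum_i\int_{J_i}\big|\mu-\iota_i|\tau_*|\big|\le C\delta|J'|+o(1).\label{c2}
\end{gather}
The constants $C$ and $c>0$ are locally uniform in $(\mu_*,\tau_*,K_*)$, and $c$ depends on nothing else.
\end{lemma}

\begin{proof}
Say that a point has type $\iota$ if $|\eta-\iota\sgn\tau_*|\le C_1\delta$ there. Start from the left endpoint with the sign $\iota_0=-1$. End the current interval at the first point of type opposite to its sign, and then switch the sign. This produces intervals $J_0,\dots,J_n$. By \eqref{alt},
$$
\big|\mu-\iota_i|\tau_*|\big|\le C_1\delta+C_\delta G\quad\text{on }J_i,
$$
which proves \eqref{c2}. For $0<i<n$ the function $\eta$ passes from one type to the other in $J_i$. Hence \eqref{MM} gives $\int_{J_i}G\ge(1-C\delta)\sigma\tau_*^2\e$.

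Let $\gamma_i=|\tau_*|-\iota_i\mu_*>0$. On $J_i$ we can write $\hat v=v_1+v_2$, where $\iota_iv_1'\ge(1-C\delta)\gamma_i$ and $|v_2|\le C_\delta\int_{J_i}G$. Since $\int_{J'}G\to0$, it follows that
$$
\int_{J_i}\hat v^2\ge(1-C\delta)\frac{\gamma_i^2|J_i|^3}{12}-o(1)\int_{J_i}G .
$$
Put $\Delta_i=\gamma_it_i$. The left-hand side of \eqref{c1} is then at least
$$
(1-C\delta)\,\e\Big[\sum_i\frac{K_*\Delta_i^3}{24\gamma_i}+(n-1)\sigma\tau_*^2\Big].
$$
The number $\Delta_*=\gamma_it_*^{\iota_i}$ does not depend on $i$. It satisfies $K_*\Delta_*^3=12\sigma|\tau_*|(\tau_*^2-\mu_*^2)$ and $K_*\Delta_*^2=8\psi_*$. As the signs alternate, $\sum_i\gamma_i^{-1}\le(n+2)|\tau_*|/(\tau_*^2-\mu_*^2)$. The last bracket is therefore at least
$$
\sum_i\frac{K_*(\Delta_i^3+2\Delta_*^3)}{24\gamma_i}-3\sigma\tau_*^2=\sum_i\Big[\psi_*t_i+\frac{K_*}{24\gamma_i}(\Delta_i-\Delta_*)^2(\Delta_i+2\Delta_*)\Big]-3\sigma\tau_*^2 .
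$$
Since $h\sum_it_i=|J'|$, this proves \eqref{c1}.
\end{proof}

\section{Variations of framed curves}\label{s6}

The first lemma applies to changes of $\mu$ that are of order one but have a small primitive.

\begin{lemma}\label{kin}
Let $w$ be a strain with a stress $(m,F)$. Let $\tilde w=(\mu+\vartheta',\tilde\tau)$, where $\vartheta\in W^{1,2}(I)$ and $\vartheta(0)=0$. Set
$$
d^\vartheta=\cos\vartheta\,d_1+\sin\vartheta\,d_3,\qquad\beta=\tilde\tau d^\vartheta-\tau d_1,\qquad B(s)=\int_0^s\beta,
$$
and assume that $\kappa:=\|\beta\|_{L^1}+\|\vartheta\|_{L^1}+|\vartheta(\ell)|$ is small. Then, up to errors $O(\kappa\|B\|_\infty)$, the end displacement satisfies
\begin{gather}
\xi=B(\ell)-\vartheta(\ell)d_2(\ell),\qquad z=\int_I(d^\vartheta-d_1+B\times d_1),\label{k1}\\
m(\ell)\cdot\xi+F\cdot z=\int_I\big[m\cdot\beta+F\cdot(d^\vartheta-d_1)\big]-m_2(\ell)\vartheta(\ell).\label{k2}
\end{gather}
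The constants depend only on $\ell$ and on bounds for $m$ and $F$.
\end{lemma}

\begin{proof}
Let $r^\vartheta$ be the frame obtained from $r$ by the rotation with vector $-\vartheta d_2$. Its first two directors are $d^\vartheta$ and $d_2$, and its angular velocity is $\tau d_1-(\mu+\vartheta')d_2$. Hence the frame of $\tilde w$ is $Rr^\vartheta$, where $R'=R\,[\beta]$ and $R(0)=\mathrm{Id}$. Here $[\beta]$ is the matrix of $v\mapsto\beta\times v$. An integration by parts gives $\|R-\mathrm{Id}\|_\infty\le C\|B\|_\infty$. Consequently
$$
R=\mathrm{Id}+[B]+O(\|B\|_\infty\|\beta\|_{L^1}),
$$
and \eqref{k1} follows. Formula \eqref{k2} follows from $m(\ell)\cdot B(\ell)+F\cdot\int_IB\times d_1=\int_Im\cdot\beta$.
\end{proof}

The second lemma gives the price of restoring the end conditions.

\begin{lemma}\label{restore}
Let $w$ minimize $E_0$, and let $I_0$ be a compact interval meeting $\Sigma$ in positive measure. Let $w_\e\in\A$ satisfy $w_\e\weak w$, and $\nabla\Q(w_\e)\to\nabla\Q(w)$ in $L^2(I_0)$. Then there are stresses $(m^\e,F^\e)$ along $w_\e$, converging uniformly to the stress of $w$, with the following property.

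Suppose that $w_\e$ is modified on an interval disjoint from $I_0$, with end displacement $(\xi,z)\to0$. Then one can add a function supported in $I_0$, of size $O(|\xi|+|z|)$ in $L^\infty$, so that the resulting strain belongs to $\A$. The two operations together change $\int_{I_0}(\Q(w_\e)-f\cdot w_\e)-F^\circ\cdot y_\e(\ell)$ by
$$
-m^\e(\ell)\cdot\xi-F^\e\cdot z+O(|\xi|^2+|z|^2),
$$
with constants that do not depend on the modified interval.
\end{lemma}

\begin{proof}
By Lemma~\ref{control} there is a space $Y$ of bounded variations supported in $I_0$ on which the linearization of the end conditions at $w$ is bijective. The same is true at $w_\e$, with uniformly bounded inverse. Define $(m^\e,F^\e)$ by
$$
\int_{I_0}(\nabla\Q(w_\e)-f)\cdot\varphi=\int_{I_0}(m_1^\e\varphi_\tau-m_2^\e\varphi_\mu)\qquad\text{for all }\varphi\in Y.
$$
These stresses converge to the one in \eqref{EL}.

The modification moves the part of the ribbon beyond the modified interval rigidly. It therefore changes the effect of $Y$ on the end only by $O(|\xi|+|z|)$. The inverse function theorem gives $\varphi\in Y$ that restores the end conditions. Up to quadratic errors, $\xi_\varphi=-\xi$ and, in case (C), $z_\varphi=-z$. Since $\nabla\Q$ is Lipschitz, \eqref{work} shows that the change in question is
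$$
m^\e(\ell)\cdot\xi_\varphi+F^\e\cdot z_\varphi-F^\circ\cdot(z+z_\varphi)
$$
up to quadratic errors. This is the stated value in both cases.
\end{proof}

We use the lemma as follows. Let $u_\e$ be admissible, with $w_\e\weak w$ and $E_\e(u_\e)\to\min E_0$. Then $w$ is a minimizer, and
\begin{equation}\label{breg}
\int_I\big(W_\e-P\cdot w_\e+H\big)\,ds\to0 .
\end{equation}
The integrand is at least $\Q(w_\e)-\Q(w)-\nabla\Q(w)\cdot(w_\e-w)$. This in turn is at least $c|\nabla\Q(w_\e)-\nabla\Q(w)|^2$, because $\Q$ is convex with Lipschitz gradient. Hence Lemma~\ref{restore} applies.

Take finitely many non-overlapping intervals $J$, disjoint from $I_0$. On each of them in turn, replace $w_\e$ by some $\tilde w$ with $\tilde w-w_\e\weak0$, and restore the end conditions. The hypotheses of Lemma~\ref{restore} persist, and the strains on the intervals not yet treated are unchanged. The final strain is a competitor for $E_0$. Therefore
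\begin{equation}\label{gain}
E_\e(u_\e)-\min E_0\ge\sum_J\mathcal D_J,
\end{equation}
where
$$
\mathcal D_J=\int_J\big(W_\e-\Q(\tilde w)+f\cdot(\tilde w-w_\e)\big)+m^\e(\ell)\cdot\xi+F^\e\cdot z-C(|\xi|^2+|z|^2).
$$
Here the stress and the end displacement are those of the step at which $J$ is treated.

\section{Proof of the $\Gamma$-convergence result}\label{s7}

\begin{proof}[Proof of Theorem~\ref{main}--(i)]
We may assume that $\mathcal F_\e(u_\e)$ is bounded, so that $w$ is a minimizer and \eqref{breg} holds. Fix $I_0$ as in Lemma~\ref{restore} and a finite union $\mathcal C\subset\RR\setminus I_0$ of compact intervals. Constants $C$ may depend on these choices, but not on $\delta$ or $\e$, and $o(1)$ refers to $\e\to0$ with $\delta$ fixed.

Divide $\mathcal C$ into intervals $J$ of length at most $\delta$. Fix one of them, let $J'=[a',b']$ be the concentric interval of length $(1-\delta)|J|$, and let $\mu_*,\tau_*,K_*$ be the values of $\mu,\tau,K$ at its center. In Steps 1--3 we drop the index $\e$. Thus $\mu,\tau,\eta,d_i,m,F$ refer to the current ribbon and to the stress given by Lemma~\ref{restore}.

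\smallskip
\emph{Step 1: the angle of deviation.} Set
$$
\bar\tau=\frac{f_2+m_1}8,\qquad\bar K=F_1+\bar\tau m_1-\frac{m_3^2}8,\qquad v=-\frac{F_3+\bar\tau m_3}{K_*},
$$
and define $G$ by \eqref{G}. By \eqref{arc} and \eqref{breg}, on $J$ we have
$$
|\bar\tau-\tau_*|+|\bar K-K_*|\le C\delta,\qquad\|v\|_\infty\to0,\qquad\int_JG\to0 .
$$
The equations \eqref{bal} give
$$
K_*v'=\bar K\mu+(\tau+\bar\tau)F_2+\tau\bar\tau m_2 .
$$
By \eqref{alt} and the last identity in \eqref{arc}, it follows that $v'=\mu-\mu_*+O(\delta)$ on $\{G\le\delta^2\}$ and $|v'|\le C_\delta G$ elsewhere. Hence
$$
v'=\mu-\bar\mu+j,\qquad\text{with }\ |\bar\mu-\mu_*|\le C\delta\ \text{ and }\ |j|\le C_\delta G .
$$

\emph{Step 2: removal of the facets.} Let $c_0$ be one quarter of the minimum over $\mathcal C$ of $|\tau|-|\mu|$ for the limit strain. Let $a\le a'$ be the largest point with $|v(a)|\le c_0(a'-a)$, and set $\hat v(s)=v(s)-\int_a^sj$. Let $b\ge b'$ be the smallest point with $|\hat v(b)|\le c_0(b-b')$. Since $v$ and $\hat v$ tend to zero uniformly, these points exist in $J$ for small $\e$, and equality holds at both. Write
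$$
\mathcal G=\int_a^bG,\qquad\mathcal V=\int_a^b\hat v^2 .
$$
On $[a,b]$ we have $\hat v'=\mu-\bar\mu$ and $|v-\hat v|\le C_\delta\mathcal G$. In particular, $|v^2-\hat v^2|=o(1)\mathcal G$.

Let $\zeta$ be the continuous function on $[a,b]$ that agrees with $\hat v$ at $a$ and $b$, moves from these values to zero with slope of modulus $2c_0$, and vanishes in between. We have $|v(s)|\ge c_0(a'-s)$ on $[a,a']$ and $|\hat v(s)|\ge c_0(s-b')$ on $[b',b]$. Hence
\begin{equation}\label{ramp}
\int_a^b\zeta^2\le\frac12\int_{(a,b)\setminus J'}\hat v^2+o(1)\mathcal G .
\end{equation}
On $[a,b]$ define
$$
\vartheta=\zeta-\hat v,\qquad\tilde\mu=\mu+\vartheta'=\bar\mu+\zeta',\qquad\tilde\tau=\bar\tau+\frac{m_3\vartheta}8 .
$$
Outside $[a,b]$ set $\vartheta=0$ and leave the strain unchanged. Then $\vartheta\to0$ uniformly, $\tilde w-w_\e\weak0$, and $\int\vartheta^2\le3\mathcal V+o(1)\mathcal G$. For small $\delta$ and $\e$ we have $|\tilde\mu|\le|\tilde\tau|$ on $[a,b]$, so that $\Q(\tilde w)=4\tilde\tau^2$ there.

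\smallskip
\emph{Step 3: the released energy.} We apply Lemma~\ref{kin}. Since $|\beta|\le C(\sqrt G+|\vartheta|)$ and $|J|\le\delta$, we have $\kappa^2\le C\delta(\mathcal G+\mathcal V)$. Using \eqref{k2} and $\int\vartheta'=0$ we obtain
$$
\mathcal D_J\ge\int_a^b\big[W_\e-4\tilde\tau^2+f_2(\tilde\tau-\tau)+m\cdot\beta+F\cdot(d^\vartheta-d_1)\big]-C\delta(\mathcal G+\mathcal V).
$$
Because $f_2+m_1=8\bar\tau$, the integrand equals
\begin{align*}
&G-4(\tilde\tau-\bar\tau)^2+(\tilde\tau m_3+F_3)\sin\vartheta-(\tilde\tau m_1+F_1)(1-\cos\vartheta)\\
&\qquad=G-K_*v\vartheta-\tfrac12\bar K\vartheta^2+O(|\vartheta|^3)\\
&\qquad=G+\tfrac12K_*(\hat v^2-\zeta^2)-K_*(v-\hat v)\vartheta+O(\delta\vartheta^2).
\end{align*}
The third term in the last line is $o(1)\mathcal G$. By \eqref{ramp}, for small $\delta$ and $\e$ the contribution of $(a,b)\setminus J'$ absorbs its share of the errors, and we conclude that
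$$
\mathcal D_J\ge(1-C\delta)\int_{J'}\Big(G+\frac{K_*}2\hat v^2\Big).
$$

\emph{Step 4: conclusion.} Apply Lemma~\ref{count} on each $J'$ and insert the result in \eqref{gain}. This gives
\begin{equation}\label{lower}
\mathcal F_\e(u_\e)\ge\int_{\mathcal C}\psi\,ds-C\delta+\frac h2\sum_Jc_J\sum_i(t_i-t_*^{\iota_i})^2(1+t_i)-o(1),
\end{equation}
where $c_J$ is the constant $c$ of Lemma~\ref{count}. Let $\e\to0$ and then $\delta\to0$. The interval $I_0$ can be taken arbitrarily short and $\mathcal C$ can exhaust $\RR\setminus I_0$, so the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pattern}]
The first two convergences follow from \eqref{breg} and \eqref{alt}. For the third, fix a compact set $\mathcal C_1\subset\RR$ and $\nu>0$. For the intervals $J$ that meet $\mathcal C_1$, the constants $c_J$ and $t_*^\pm$ are bounded below independently of $I_0$, $\mathcal C$, and small $\delta$. Since $\mathcal F_\e(u_\e)\to\Psi(w)$, we can choose $I_0$, $\mathcal C$, and $\delta$ so that the upper limit of the double sum in \eqref{lower}, multiplied by $h$, is as small as we wish.

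Call $J_i$ bad if $|t_i-t_*^{\iota_i}|>\nu$. Then $h\sum(1+t_i)$, taken over the bad intervals in those $J$, is small. So the points of $\mathcal C_1$ lying within distance $Lh$ of a bad interval, or of the complement of the union of the $J'$, form a set of small measure. Around any other point $s$, the rescaled function equal to $\iota_i|\tau_*|$ on $J_i$ differs from a translate of $\chi_s$ by $O(\nu+\delta)$ in $L^1(-L,L)$. The conclusion follows from \eqref{c2} and Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}--(ii)]
Now $w,d_i,m,F,P,\varrho$ refer to the given minimizer. Let $Z=\{p=0\}$. Fix a positive step function $\Lambda$ on $I$ and a number $\sigma'>\sigma$. Constants may depend on both.

\smallskip
\emph{Step 1: the facets.} Divide each interval on which $\Lambda$ is constant into equal closed cells of length $\Lambda h(1+o(1))$. Call a cell \emph{mixed} if it contains at least two zeros of $p$. On such a cell $|p|\le Ch\int_{\rm cell}|p''|$, by Rolle's theorem. Now $p''$ is bounded and vanishes almost everywhere on $Z$, and the measure of $\{0<\dist(\cdot,Z)\le Ch\}$ tends to zero. Therefore
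\begin{equation}\label{psmall}
|p|\le Ch^2\ \text{ on mixed cells},\qquad\int_{\text{mixed cells}}|p|=o(h^2).
\end{equation}

We define a sign function $\iota$. On cells that are not mixed, $\iota=\sgn p$. On a mixed cell, $\iota=-1$ on a concentric subinterval and $\iota=1$ on the rest. The subinterval is chosen so that $\mu_\iota-\mu$ has mean zero on the cell, which is possible because $\mu_-\le\mu\le\mu_+$.

A mixed cell contains at most two switches of $\iota$ in its interior. Cells that are not mixed meet $Z$ in a null set, so only $o(1/h)$ of them lie within $Ch$ of $Z$. The switching points $s_j$ therefore satisfy
\begin{equation}\label{switch}
\#\{s_j\}\le C/h,\qquad|p(s_j)|\le Ch^2,\qquad\limsup_{\e\to0}\,h\sum_j\tau(s_j)^2\le\int_Z\frac{2\tau^2}\Lambda .
\end{equation}
(If the subinterval fills a whole cell, we assign its two endpoints to that cell.)

Let $\vartheta_0(s)=\int_0^s(\mu_\iota-\mu)$. This function is $O(h)$ and vanishes outside the mixed cells. Let $s$ be a density point of $Z$ and a Lebesgue point of $\mu$. On the cell containing $s$, the rescaled function $\vartheta_0/h$ converges uniformly to a sawtooth with slopes $\pm|\tau(s)|-\mu(s)$. The sawtooth is odd about the center of the cell and has total oscillation
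$$
\Delta=\Lambda\,\frac{\tau^2-\mu^2}{2|\tau|}\qquad(\Delta=0\text{ where }\tau=0).
$$
Taking cell averages and using dominated convergence, we get, weakly$*$ in $L^\infty$,
\begin{equation}\label{saw}
\vartheta_0/h\weak0,\qquad\iota\vartheta_0/h\weak0,\qquad(\vartheta_0/h)^2\weak1_Z\,\Delta^2/12 .
\end{equation}

\emph{Step 2: the walls.} By \eqref{profile} there is an increasing profile $\Theta$ from $[-L,L]$ onto $[-1,1]$ with $\|\Theta'\|_\infty<2$ and
$$
4\int_{-L}^L\Big(1-\frac{4\Theta^2}{(1+\Theta^2)^2g(\Theta')}\Big)\,dt\le\sigma' .
$$
Let $\omega:I\to[-L,L]$ be the continuous function that starts at $\iota(0^+)L$, moves towards $\iota L$ with speed $1/\e$, and rests when it is equal to $\iota L$. The \emph{wall set} $\{\omega\ne\iota L\}$ has measure $O(h^2)$, and $|p|\le Ch^2$ on it.

Let $D=\{\varrho<2h\}\cup\{\dist(\cdot,\partial I)<h^{5/2}\}$. Choose a cutoff $\phi$ with values in $[0,1]$ and $|\phi'|\le Ch^{-5/2}$, which equals $1$ outside $D$ and vanishes on $\{\varrho\le h\}\cup\partial I$. Set
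$$
\eta^\circ=\phi\,\Big(\frac{1+\Theta(\omega)}2\,\eta_++\frac{1-\Theta(\omega)}2\,\eta_-\Big),
$$
where a term with zero coefficient is omitted. In the mixed cells and on the wall set, $\eta_\pm=\pm\sgn q+O(h)$ wherever $\varrho\ge h$. Elsewhere only the well with $|\eta_\iota|\le1$ is used. In all cases the functions $\eta_\pm$ that occur have derivatives $O(1/\varrho)$. Thus $\eta^\circ$ is bounded, and $\|\e(\eta^\circ)'\|_\infty$ stays below a constant smaller than $2$.

Define $\mu^\circ=0$ on $D$. Outside $D$, let $\mu^\circ$ be the value \eqref{muopt} for $\eta^\circ$, plus $\eta^\circ m_3\vartheta_0/8$. Let $\tau^\circ=\mu^\circ\eta^\circ$. These functions are uniformly bounded. Note that
$$
\int_D\varrho=o(h),\qquad\int_D\varrho^2=o(h^2),\qquad\vartheta_0=O(h^2)\ \text{ on }\{\varrho<2h\}.
$$
Together with \eqref{psmall}, this gives
\begin{equation}\label{approx}
\mu^\circ=\mu_\iota+\iota\sgn(q)\frac{m_3\vartheta_0}8+o(h),\qquad\tau^\circ=\tau+\frac{m_3\vartheta_0}8+o(h)\qquad\text{in }L^1(I).
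\end{equation}

We next estimate $G=W_\e-P\cdot(\mu^\circ,\tau^\circ)+H$. On $D$ it is $O(\varrho^2)$. On the rest of the wall set it equals
$$
4\tau^2\Big(1-\frac{4\Theta^2}{(1+\Theta^2)^2g(\Theta')}\Big)+O(h),
$$
with $\Theta$ and $\Theta'$ evaluated at $\omega$. Each switch starts one monotone run of $\omega$, which contributes at most $\e\sigma'\tau(s_j)^2+O(\e h)$. At all remaining points
$$
G=H-H_\iota+\frac{m_3^2\vartheta_0^2}{16}+O(h^3),
$$
and $H-H_\iota$ vanishes outside the mixed cells and is $O(|p|)$ in them. By \eqref{psmall} and \eqref{switch},
\begin{equation}\label{Gup}
\int_IG\le h^2\int_Z\frac{2\sigma'\tau^2}\Lambda+\int_I\frac{m_3^2\vartheta_0^2}{16}+o(h^2).
\end{equation}

\emph{Step 3: the end conditions.} Apply Lemma~\ref{kin} with base strain $w$ and $\tilde w=(\mu^\circ,\tau^\circ)$. By \eqref{saw} and \eqref{approx},
\begin{equation}\label{small}
\|\vartheta-\vartheta_0\|_\infty=o(h),\qquad\kappa=O(h),\qquad\|B\|_\infty=o(h).
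\end{equation}
Then \eqref{k1} shows that the end displacement is $o(h)$. To remove it we consider
$$
\mu_\e=\mu^\circ+\varphi_1+\varphi_2\eta^\circ,\qquad\eta_\e=\eta^\circ+\varphi_3,\qquad\varphi_i\in C_c^\infty(I\cap\{\varrho>0\}).
$$
On $\{\varrho>0\}$, let $\overline\eta$ and $\overline{\eta^2}$ be the weak limits of $\eta^\circ$ and $(\eta^\circ)^2$. Where $\mu=0$ they equal $0$ and $1$, respectively. The derivative of the strain with respect to $\varphi$, at $\varphi=0$, converges weakly to
$$
\big(\varphi_1+\overline\eta\varphi_2,\ \ \overline\eta\varphi_1+\overline{\eta^2}\varphi_2+\mu\varphi_3\big).
$$
At almost every point of $\{\varrho>0\}$ these vectors span $\R^2$. By \eqref{work} and Lemma~\ref{control}, we can restrict $\varphi$ to a fixed finite-dimensional space on which the limiting linearization of the end conditions is bijective. The second derivatives are uniformly bounded. The inverse function theorem therefore gives $\varphi=o(h)$ such that $w_\e=(\mu_\e,\mu_\e\eta_\e)\in\A$. Let $u_\e$ be the admissible map provided by Lemma~\ref{wund}. Clearly $w_\e\weak w$.

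The estimates \eqref{approx} and \eqref{small} remain valid for $w_\e$, and so does \eqref{Gup}. Indeed, on the support of $\varphi$ and off the wall set, $(\mu^\circ,\eta^\circ)$ is within $O(h)$ of a critical point of \eqref{wells}, so $G$ changes by $o(h^2)$. On the wall set it changes by $o(h)$.

\smallskip
\emph{Step 4: the energy.} By \eqref{EL},
$$
E_\e(u_\e)-E_0(w)=\int_IG+\int_I\big[m_1(\tau_\e-\tau)-m_2\vartheta'\big]-F^\circ\cdot z .
$$
In \eqref{k2} we now have $\xi=0$ and $F\cdot z=F^\circ\cdot z$, and the error is $o(h^2)$. Expand the integrand of \eqref{k2} to second order in $\vartheta$, and use $F_3+\tau m_3=m_2'$ to integrate the linear term by parts. The result is
$$
\int_I\big[m_1(\tau_\e-\tau)-m_2\vartheta'\big]-F^\circ\cdot z=\int_I\Big[\frac{F_1+\tau m_1}2\,\vartheta^2-m_3(\tau_\e-\tau)\vartheta\Big]+o(h^2).
$$
Combining this with \eqref{saw}, \eqref{approx}, \eqref{Gup}, and \eqref{small}, we obtain
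\begin{equation}\label{upper}
\limsup_{\e\to0}\mathcal F_\e(u_\e)\le\int_Z\Big(\frac{K\Delta^2}{24}+\frac{2\sigma'\tau^2}\Lambda\Big)\,ds .
\end{equation}

By approximation and a diagonal argument, such a sequence exists for $\sigma'=\sigma$ and for every measurable $\Lambda$ that is bounded and bounded away from zero. The left-hand side of \eqref{upper} is nonnegative. If $K<0$ on a subset of $\{|\mu|<|\tau|\}$ of positive measure, a large $\Lambda$ on that subset would make the right-hand side negative. This proves that $K\ge0$ almost everywhere on $\{|\mu|<|\tau|\}$.

On $\RR$ the integrand is minimized by $\Lambda=\lambda$, with value $\psi$. Almost everywhere on $Z\setminus\RR$ its infimum is zero. Minimizing pointwise over $\Lambda\in[1/n,n]$, letting $n\to\infty$, and taking a diagonal sequence completes the proof.
\end{proof}

\section{Isolated walls}\label{s8}

\begin{proof}[Proof of Theorem~\ref{first}]
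\emph{Upper bound.} We repeat Steps 2 and 3 of the preceding proof with $\iota=\sgn p$ and $\vartheta_0=0$. We take $D=\{\varrho<2h^2\}$ and a cutoff that vanishes on $\{\varrho\le h^2\}$, with $|\phi'|\le Ch^{-2}$. On the wall set we now have $|p|\le C\e$, so the bounds on $\eta_\pm$ remain valid. Near each end of $I$ we join $0$ to $\eta_\iota$ by a profile as in \eqref{profile}, rescaled by $\e$, and define $\mu^\circ$ by \eqref{muopt}. The set $D$ contributes $O(h^4)=o(\e)$ to $\int_IG$. Hence, for any given $\delta>0$,
$$
\int_IG\le\e\Big(\sigma\sum_{s\in S}\tau(s)^2+\varsigma(P(0))+\varsigma(P(\ell))+\delta\Big)+o(\e).
$$
The strain differs from $w$ by $O(h^2)$ in $L^1$. So the end conditions are restored with $\varphi=O(h^2)$, which changes $\int_IG$ by $o(\e)$. By \eqref{work} and Taylor's formula, $E_\e(u_\e)-E_0(w)=\int_IG+O(h^4)$. A diagonal argument in $\delta$ gives the upper bound.

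\smallskip
\emph{Lower bound.} We may assume \eqref{breg}. Choose $I_0$ away from $S\cup\partial I$. We use \eqref{gain}, with a short interval $J$ at each end and around each point of $S$ at which $\tau\ne0$. Let $P^\e=(f_1-m_2^\e,\ f_2+m_1^\e)$. We shall choose a sign function $\iota$ on $J$ and take $\tilde w=w_\iota(P^\e)$. Since $\Q(\tilde w)-P^\e\cdot\tilde w\le-H_\iota(P^\e)$, formula \eqref{work} gives
\begin{equation}\label{last}
\mathcal D_J\ge\int_JG_\iota-C|J|\int_J|\tilde w-w_\e|^2,\qquad G_\iota:=W_\e-P^\e\cdot w_\e+H_\iota(P^\e),
\end{equation}
provided that $\tilde w-w_\e\to0$ in $L^2(J)$. The constant $C$ does not depend on $J$.

Consider a point of $S$ with twist $\tau_*\ne0$, and fix $\delta>0$. Define $\iota$ as in the proof of Lemma~\ref{count}, with tolerance $\delta$ in the definition of the types. Then $\eta_\e$ stays at distance at least $\delta$ from $-\iota\sgn\tau_*$. Near the well of sign $\iota$, the function \eqref{wells} has a nondegenerate minimum. Outside the $\delta$-neighborhoods of the two wells we have
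$$
G_*:=W_\e-8\tau_*\tau_\e+4\tau_*^2\ge c_\delta(1+|w_\e|^2),\qquad|G_\iota-G_*|\le C|P^\e-(0,8\tau_*)|\,(1+|w_\e|).
$$
Hence, if $|J|$ is small in terms of $\delta$ and $\e$ is small, then
$$
G_\iota\ge c_\delta|w_\e-\tilde w|^2\ \text{ on }J,\qquad G_\iota\ge(1-\delta)G_*\ \text{ where }\big||\eta_\e|-1\big|>\delta .
$$
Since $H_\iota\le H$, formula \eqref{breg} implies $\int_JG_\iota\to0$, so \eqref{last} applies. It also implies that $\eta_\e\to\eta_\pm$ in measure on $\{\pm p>0\}$, so points of both types occur in $J$. We shrink $J$ so that the last term in \eqref{last} is at most $\delta\int_JG_\iota$. Then \eqref{MM} yields $\mathcal D_J\ge(1-C\delta)\sigma\tau_*^2\e$.

At the end $s=0$ we take $\iota=\sgn p(0)$. The corresponding well is the unique minimum of \eqref{wells}, so $G_\iota\ge c|w_\e-\tilde w|^2$ on a short interval $J$. The function $\eta_\e$ starts at $0$ and comes within $\delta$ of $\eta_\iota(P(0))$ in $J$. By \eqref{MM} and the continuity of $N$, we get $\mathcal D_J\ge(\varsigma(P(0))-C\delta)\e$ if $J$ is short enough. The other end is treated in the same way. Summing over $J$ and letting $\delta\to0$ completes the proof.
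\end{proof}

\end{document}
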